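\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\def\<{\langle}\def\>{\rangle}
\newenvironment{prf}{\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Glassey conjecture without symmetry]{The Glassey conjecture without symmetry, and the role of trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

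\begin{document}

\begin{abstract}
We prove the $3$-dimensional Glassey conjecture on asymptotically flat space-times with no symmetry. The metric may depend on time and may approach the Minkowski metric at any power rate. Small solutions are global for $p>2$ if the local energy estimate holds, and they can blow up for $1<p\le 2$. We also determine how much trapping the small data theory tolerates. On an arbitrary asymptotically Euclidean manifold, all smooth cubic systems have small global solutions if and only if local energy decays with a finite loss of derivatives. When it does not, there are systems of arbitrarily high order for which generic smooth data blow up at every amplitude.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks on which asymptotically flat space-times $(\R^{1+3},\gm)$ the problem
\begin{equation}\label{pde}
\Box_\gm u=F(\pa u),\qquad u(0)=u_0,\quad \pt u(0)=u_1,
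\end{equation}
with a nonlinearity of order $p$ such as $|\pt u|^p$, has global solutions for small data.

For the Minkowski metric in $n$ space dimensions, Glassey \cite{Gl} conjectured that the critical power is $1+2/(n-1)$. Blow up at and below this power was proved by John \cite{Jo} for $n=3$, $p=2$, and by Zhou \cite{Zh} in general. Global existence above it is due to Hidano and Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for $n=2,3$, and to Hidano, Wang and Yokoyama \cite{HWY} for radial data in higher dimensions.

Wang \cite{W} proved the existence part for $n=3$ on small time-dependent perturbations of Minkowski space and on nontrapping asymptotically Euclidean manifolds; see \cite{W2,Sh} for exterior domains. Two structural assumptions enter there. First, the metric is spherically symmetric up to a term of size $O(r^{-1-\rho})$, so that rotations almost commute with the equation. A similar assumption is made for the Strauss conjecture in \cite{MW}. Second, there is no trapping. The blow up part has been proved for stationary metrics which are radial up to compactly supported or exponentially decaying terms \cite{ZH,LW}.

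We remove the first assumption from both halves of the conjecture. For smooth nonlinearities, we replace the second by a necessary and sufficient condition.

We write $\pa=(\pt,\nabla)$, $r=|x|$, $\omega=x/r$, $\<x\>=(1+r^2)^{1/2}$, $B_R=\{r<R\}$ and $m=\mathrm{diag}(1,-1,-1,-1)$. Greek indices run from $0$ to $3$, Latin indices $i,j$ from $1$ to $3$, and repeated indices are summed. The metric $\gm=g_{\al\be}(t,x)dx^\al dx^\be$ is smooth, $g_{00}$ and $(-g_{ij})$ are uniformly positive, and for some $\rho>0$ and all multi-indices $a$,
\begin{equation}\tag{H}\label{H}
|\pa^a(g_{\al\be}-m_{\al\be})|\le C_a\<x\>^{-\rho-|a|}.
\end{equation}
The wave operator is $\Box_\gm=|\gm|^{-1/2}\pa_\al|\gm|^{1/2}g^{\al\be}\pa_\be$. We call $\gm$ \emph{asymptotically Euclidean} if in addition $g_{00}=1$, $g_{0j}=0$, and $g_{ij}$ does not depend on $t$. In that case $\Box_\gm=\pt^2-\Delta_\gm$.

Space-time norms are taken over $[0,T]\times\R^3$, and constants never depend on $T$. For $\eta>0$ put
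$$
\|u\|_{LE}=\|\pa u\|_{L^\infty L^2}+\big\|\<x\>^{-\frac12-\eta}(|\pa u|+\<x\>^{-1}|u|)\big\|_{L^2L^2},
\quad
\|G\|_*=\|\<x\>^{\frac12+\eta}G\|_{L^2L^2}.
$$
We say that the local energy estimate holds if, for $k=0,2$, every $\eta>0$ and $T\ge1$,
\begin{equation}\tag{LE}\label{LE}
\sum_{|a|\le k}\|\pa^au\|_{LE}\les\sum_{|a|\le k}\big(\|\pa\pa^au(0)\|_{L^2}+\|\pa^a\Box_\gm u\|_*\big).
\end{equation}
This is true if the first few constants $C_a$ are small, and also if $\gm$ is asymptotically Euclidean and nontrapping (Lemma \ref{lem-LE}). Our first theorem therefore covers both classes of \cite{W}, with the symmetry assumption deleted. The unknown may be vector valued.

\begin{thm}\label{thm-global}
Assume \eqref{H} and \eqref{LE}. Let $p>2$, and let $F\in C^2$ satisfy $|\pa_\xi^aF(\xi)|\les|\xi|^{p-|a|}$ for $|a|\le2$ and $|\xi|\le1$. For every $R_0$ there is $\ep_0>0$ such that, if the data are supported in $B_{R_0}$ and
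$$\|u_0\|_{H^3}+\|u_1\|_{H^2}=\ep\le\ep_0,$$
then \eqref{pde} has a unique solution $u\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$. Moreover $|\pa u|\le C_\sigma\ep\<x\>^{-1+\sigma}$ for every $\sigma>0$.
\end{thm}

By a \emph{global weak solution} we mean a distribution solution in $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ which has a locally integrable nonlinearity and is supported in the causal future of the support of the data. The next result needs no local energy estimate.

\begin{thm}\label{thm-blow}
Assume \eqref{H} and let $1<p\le2$. There is $u_1\in C_0^\infty$ such that $\Box_\gm u=|\pt u|^p$, with data $(0,\ep u_1)$, has no global weak solution for any $\ep>0$.
\end{thm}

So the critical power equals $2$ on every space-time satisfying \eqref{H} and \eqref{LE}. We turn to trapping, which is known to destroy \eqref{LE}. In the following theorem the geodesic flow is arbitrary.

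\begin{thm}\label{thm-trap}
Let $\gm$ be asymptotically Euclidean. The following are equivalent.
\begin{enumerate}
\item[(i)] Local energy decays with a finite loss: for every ball $B$ there are $N,C$ such that all solutions of $\Box_\gm u=0$ with $C_0^\infty$ data satisfy
$$\|u\|_{L^2(\R\times B)}\le C\|\pa u(0)\|_{H^N}.$$
\item[(ii)] There are no quasimodes of infinite order: for no ball $B$ do there exist $\la_k\to\infty$ and real $\varphi_k\in C_0^\infty(B)$ with
\begin{equation}\label{quasi}
\|\varphi_k\|_{L^2}=1,\qquad\|(\Delta_\gm+\la_k^2)\varphi_k\|_{H^k}\le\la_k^{-k}.
\end{equation}
\item[(iii)] For every smooth system \eqref{pde} with $F(\xi)=O(|\xi|^3)$ and every $R_0$, there is $K$ such that all data in $C_0^\infty(B_{R_0})$ which are small in $H^{K+1}\times H^K$ give global smooth solutions.
\end{enumerate}
Suppose that these conditions fail, let $B$ be as in \eqref{quasi}, and let $p>1$. Then for a residual set of smooth data $f$ supported in $\overline B$, the system
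\begin{equation}\label{sys}
\Box_\gm w=0,\qquad\Box_\gm v=|\pt w|^{p-1}\pt w,\qquad\Box_\gm z=|\pt v|^{p+1}+|\pt z|^{p+1}
\end{equation}
with data $\ep f$ has no global weak solution for any $\ep>0$.
\end{thm}

Polynomial resolvent bounds, which give (ii), are known for several kinds of unstable trapping \cite{NZ,CW}. Stable closed geodesics typically produce quasimodes \cite{Ra}, and the resulting slow decay has been expected to cause nonlinear instability \cite{Ke}. Local energy decay with a loss has been used as a sufficient condition for global existence in \cite{MNS,DHRT}; see also \cite{Hi}. To our knowledge, it was not known to be necessary.

The light cones of $\gm$ lie at a distance of order $r^{1-\rho}$ from the flat ones, and the displacement depends on the angle. We therefore commute with vector fields tangent to the true cones, an idea that goes back to Christodoulou and Klainerman \cite{CK}. The time dependence of $\gm$ near the origin creates a redshift which does not decay along the cones. The commutators are then only $O(1/r)$, which is too large for \eqref{LE}. However, these borderline terms contain only tangential derivatives. We control them by the $r^p$ multiplier of Dafermos and Rodnianski \cite{DR}, with a very small power, and by the commutation with $r(\pt+\pa_r)$ used by Schlue \cite{Sc} and Moschidis \cite{Mo}. Vector field methods for metrics given in coordinates adapted to null infinity were developed in \cite{Mo,OS}; for the Schr\"odinger equation see \cite{OPT}.

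\begin{rem}
We treat only three space dimensions and, unlike \cite{W}, only compactly supported data. The necessity in Theorem \ref{thm-trap} is proved with a system. We do not know whether a single scalar equation blows up on every manifold with quasimodes. Nor do we know whether (i) suffices for the nonsmooth powers $2<p<3$.
\end{rem}

Section \ref{sec-cone} constructs the cones and proves the Sobolev-type estimates adapted to them. Section \ref{sec-LE} contains the local energy estimates. The three theorems are proved in Sections \ref{sec-global}, \ref{sec-blow} and \ref{sec-trap}.

\section{Light cones and Sobolev-type estimates}\label{sec-cone}

After decreasing $\rho$, we may assume that $\rho<1/2$ and that \eqref{H} holds with $2\rho$ in place of $\rho$. Fix a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For large $R$ put $\chi_R=\chi(r/R)$, $\de=R^{-\rho}$, and
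$$
\tilde\gm=m+\chi_R(\gm-m),\qquad A^{\al\be}=|\tilde\gm|^{1/2}\tilde g^{\al\be},\qquad P=\pa_\al A^{\al\be}\pa_\be .
$$
Then $P=\Box$ for $r\le R$, $P=|\gm|^{1/2}\Box_\gm$ for $r\ge2R$, and
\begin{equation}\label{small}
|\pa^a(A-m)|\les_a\de\<x\>^{-\rho-|a|}.
\end{equation}
The constants in \eqref{small}, Subsection \ref{sub-cone} and Lemmas \ref{lem-rp} and \ref{lem-comm} do not depend on $R$.

\subsection{The outgoing cones}\label{sub-cone}

\begin{lem}\label{lem-cone}
For large $R$ there is a smooth function $\phi(U,x)$, vanishing for $r\le R$, such that the hypersurfaces $t=\tau(U,x):=U+r+\phi(U,x)$, $U\in\R$, are null for $\tilde\gm$. That is,
\begin{equation}\label{eik}
A^{00}-2A^{0j}\tau_{x^j}+A^{ij}\tau_{x^i}\tau_{x^j}=0,\qquad A=A(\tau,x).
\end{equation}
Moreover,
\begin{equation}\label{phi}
|\pa_x^a\phi|\les\de r^{1-\rho-|a|},\qquad|\pa_U^k\pa_x^a\phi|\les\de r^{-|a|}\quad(k\ge1).
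\end{equation}
\end{lem}
\begin{prf}
In this proof $\pa_r$ and $\Omega=x\times\pa_x$ act at fixed $U$. Put $\zeta=r^{-1}\Omega\phi$. For $|\zeta|\le1/2$ we solve \eqref{eik} for the radial derivative:
\begin{equation}\label{HJ}
\pa_r\phi=H(\tau,x,\zeta),\qquad H=\sqrt{1-|\zeta|^2}-1+H_1 .
\end{equation}
Here $H_1=0$ for $r\le R$, and $|\pa_{t,x}^a\pa_\zeta^bH_1|\les\de r^{-\rho-|a|}$. This is a first order scalar equation on $\mathbb S^2$, with $r$ as the time. Its solution with $\phi=0$ at $r=R$ stays smooth as long as $|\zeta|<1/2$ and $\Omega^a\phi$ is bounded for $|a|\le2$. Let $\mathcal L=\pa_r-r^{-1}H_\zeta\cdot\Omega$.

Suppose that $|\Omega^a\phi|\le\de^{2/3}r^{1-\rho}$ for $|a|\le2$ on some interval of $r$. Apply $\Omega^a$ to \eqref{HJ}. Each term in $\mathcal L\Omega^a\phi$ either contains $H_1$, or is at least quadratic in $(\zeta,\Omega\zeta)$. Hence
$$|\mathcal L\Omega^a\phi|\les\de r^{-\rho}+\de^{4/3}r^{-2\rho},\qquad|a|\le2 .$$
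Integration along $\mathcal L$ gives $|\Omega^a\phi|\les\de r^{1-\rho}$. This improves the assumption, so $\phi$ exists for all $r$. For $|a|\ge3$ the equation is linear in the highest derivatives, and by induction
$$|\mathcal L\Omega^a\phi|\les\de r^{-\rho}+\de r^{-1-\rho}\sum_{|b|=|a|}|\Omega^b\phi| .$$
Gronwall's inequality gives the same bound for these derivatives. Radial derivatives are recovered from \eqref{HJ}. This proves the first estimate in \eqref{phi}.

Next, $J=\tau_U$ satisfies $\mathcal LJ=H_tJ$, with $J=1$ at $r=R$. The coefficients $r^{-1}H_\zeta$ and $H_t$, and their $\Omega$ derivatives, are $O(\de r^{-1-\rho})$. So $\Omega^a(J-1)=O(\de)$. Since $\zeta_U=r^{-1}\Omega J$, the $U$ derivatives of the coefficients are $O(\de r^{-2})$, which is integrable. Induction on $k$ now gives $\Omega^a\pa_U^kJ=O(\de)$ for $k\ge1$. Radial derivatives again come from the equation.
\end{prf}

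Since $J=\tau_U=1+O(\de)$, we can use $(U,x)$ as coordinates, and $dt\,dx=J\,dU\,dx$. With $\nu_j=\tau_{x^j}$, the coordinate vector fields are
$$\pa_U=J\pt,\qquad X_j=\pa_j+\nu_j\pt .$$
From now on $\pa$, $\nabla$ and $\pa_r$ refer to the coordinates $(t,x)$. We put $X_r=\omega\cdot X$ and
$$
\Omega_{ij}=x_iX_j-x_jX_i,\qquad\Lambda=rX_r+1,\qquad Z_j=\chi_R\,rX_j .
$$
Let $\cS^k$ be the class of functions $c$ on $\{r\ge R\}$ with $|\pa_U^lX^ac|\les r^{-k-|a|}$ for all $l$ and $a$. By \eqref{phi},
\begin{equation}\label{nu}
\nu-\omega\in\de\cS^\rho,\qquad\pa_U\nu\in\de\cS^1,\qquad J-1\in\de\cS^0 .
\end{equation}
In particular $\pa\nu=O(1/r)$. Hence the commutator of $\pa$ with $\Omega$, $\Lambda$ or $Z$ is a combination of the $\pa_\al$ with bounded coefficients.

Now change variables in the quadratic form of $P$. By \eqref{eik} there is no $\pa_U^2$ term, and with $\ell^j=A^{0j}-A^{ij}\nu_i$ we get
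\begin{equation}\label{JP}
JP=\cT\pa_U+(\pa_U\ell^j)X_j+X_iJA^{ij}X_j,\qquad\cT=2\ell^jX_j+(X_j\ell^j).
\end{equation}
By \eqref{small} and \eqref{nu}, $\ell-\omega\in\de\cS^\rho$ and $\pa_U\ell\in\de\cS^1$. Therefore
\begin{equation}\label{P0}
JP=P_0+\de E,\qquad P_0=2(X_r+r^{-1})\pa_U-\Delta_X ,
\end{equation}
where $\Delta_X=\sum X_j^2$ and $E$ is an operator of the form
\begin{equation}\label{E}
\cS^\rho\, X\pa_U+\cS^{1+\rho}\,\pa_U+\cS^0\,XX+\cS^1\,X .
\end{equation}
The last two terms of \eqref{E} have no extra decay, but they involve only tangential derivatives.

\subsection{Sobolev-type estimates}
For dyadic $\la\ge1$ let $\mathcal A_\la=\{\la\le\<x\>\le2\la\}$ and $\mathcal A_\la^*=\{\la/4\le\<x\>\le8\la\}$.

\begin{lem}\label{lem-sob}
Fix $R$, and let $\sigma>0$. At each fixed time, uniformly in $t$ and $\la$,
\begin{align}
\|f\|_{L^\infty(\mathcal A_\la)}&\les\la^{-1+\sigma}\big(\|f\|_{H^2(\mathcal A^*_\la)}+\|(Zf,Z\nabla f)\|_{L^2(\mathcal A^*_\la)}\big),\label{sob1}\\
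\|fh\|_{L^2(\mathcal A_\la)}&\les\la^{-1+\sigma}\|f\|_{H^1(\mathcal A^*_\la)}\big(\|h\|_{H^1(\mathcal A^*_\la)}+\|Zh\|_{L^2(\mathcal A^*_\la)}\big).\label{sob2}
\end{align}
\end{lem}
\begin{prf}
For $\la\le16R$ these are the usual Sobolev inequalities. Let $\la>16R$, and put $\varrho=t-U(t,x)=r+\phi$. We have $\nabla\varrho=\nu/J=\omega+O(\de)$. So $x\mapsto\varrho\,\omega$ is a diffeomorphism whose differential is $I+O(\de)$, and we use it as a coordinate system. Its rotation fields have the form $V^j\pa_j$ with $|V|\les r$ and $V^j\nu_j=0$. They are therefore equal to $V^jX_j$, and are dominated by $Z$.

Take $4<q<\infty$ with $2/q\le\sigma$, and let $S_\varrho$ be the coordinate spheres with their surface measure. The embedding $H^1(\mathbb S^2)\subset L^q(\mathbb S^2)$ gives, on a neighborhood of $\mathcal A_\la$,
\begin{equation}\label{sob3}
\|h\|_{L^2_\varrho L^q(S_\varrho)}\les\la^{-1+2/q}\|(h,Zh)\|_{L^2(\mathcal A^*_\la)}.
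\end{equation}
The trace theorem gives $\sup_\varrho\|f\|_{L^s(S_\varrho)}\les\|f\|_{H^1(\mathcal A_\la^*)}$ for $2\le s\le4$. With $1/s=1/2-1/q$, H\"older's inequality yields \eqref{sob2}.

For \eqref{sob1}, start from
$$|f(x)|\les\int_{|y-x|\le1}(|f(y)|+|\nabla f(y)|)\,|x-y|^{-2}dy .$$
Because $q>4$, the kernel is bounded in $L^2_\varrho L^{q'}(S_\varrho)$. It remains to apply \eqref{sob3} to $f$ and $\nabla f$.
\end{prf}

\section{Local energy estimates}\label{sec-LE}

\subsection{The basic estimates}
\begin{lem}\label{lem-LE}
Assume \eqref{H}. Then \eqref{LE} holds if finitely many of the constants $C_a$ are small enough. It also holds if $\gm$ is asymptotically Euclidean and nontrapping.
\end{lem}
\begin{prf}
For $k=0$ these are Lemmas 3.1 and 3.3 of \cite{W}, which rest on \cite{MS} and on \cite{BH,SW} respectively. As is noted there, neither uses any symmetry.

Let $k=2$. In the small case, the estimate of \cite{W} has the dyadic norms $l^{-1/2}_\infty L^2L^2$ on the left and $l^{1/2}_1L^2L^2$ on the right. The commutator $[\Box_\gm,\pa^a]u$ is at most a small multiple of $\<x\>^{-1-\rho}\sum_{|b|\le|a|}|\pa\pa^bu|$, and it is absorbed in these norms. In the stationary case we apply the estimate to $u$, $\pt u$ and $\pt^2u$. The other derivatives come from elliptic regularity for $\Delta_\gm u=\pt^2u-\Box_\gm u$, together with
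\begin{equation}\label{trace}
\sum_{|a|\le1}\|\pa^aG\|_{L^\infty L^2}\les\sum_{|a|\le2}\|\pa^aG\|_{L^2L^2}\qquad(T\ge1),
\end{equation}
applied to $G=\Box_\gm u$.
\end{prf}

In particular \eqref{LE} holds for $\tilde\gm$, uniformly for large $R$.

\subsection{A weighted estimate}
Fix $0<\eta\le\rho/4$, and take $R$ large depending on $\eta$. We call $w$ \emph{admissible} if it is smooth with compact support in $(0,T]\times\{r\ge2R\}$. Put
$$
\cR(w)=r^{-1}|Xw|+r^{-2}|w|+r^{-1-\rho}|\pa w|,\qquad\|w\|_W=\|w\|_{LE}+\|\cR(w)\|_* ,
$$
and let $D=\pt+\pa_r+r^{-1}$.

\begin{lem}\label{lem-rp}
For admissible $w$ and $c\in\{0,1\}$,
$$\|w\|_W\les\|Pw+c\,r^{-1}Dw\|_* .$$
\end{lem}
\begin{prf}
Let $G=Pw+c\,r^{-1}Dw$. We multiply this equation by $r^{2\eta}Dw$ and integrate. Write $\psi=rw$ and $L=\pt+\pa_r$, so that $rDw=L\psi$ and $r\Box w=(\pt-\pa_r)L\psi-r^{-2}\Delta_\omega\psi$. The flat operator contributes a nonnegative boundary term at $t=T$, and the integral
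$$
\iint r^{2\eta-1}\big(\eta|Dw|^2+(1-\eta)r^{-2}|\nabla_\omega w|^2\big)\,dx\,dt .
$$
The term containing $c$ is nonnegative. Consider the remaining term $\pa_\al(A-m)^{\al\be}\pa_\be w$. Integration by parts and \eqref{small} bound its contribution by
$$
C\de\iint r^{2\eta-1-\rho}\Big(|\pa w|^2+\frac{w^2}{r^2}\Big)dx\,dt+C\de\int_{t=T}r^{2\eta-\rho}\Big(|\pa w|^2+\frac{w^2}{r^2}\Big)dx .
$$
This is $O(\de)\|w\|_{LE}^2$, by $4\eta\le\rho$ and Hardy's inequality. Thus
$$
\|r^{-1}Dw\|_*+\|r^{-2}\nabla_\omega w\|_*\les\|G\|_*+\de^{1/2}\|w\|_{LE}.
$$
Integrating $L(r^{2\eta-2}\psi^2)$ with respect to $dr\,d\omega\,dt$ gives $\|r^{-2}w\|_*\les\|r^{-1}Dw\|_*$. By \eqref{nu},
$$|Xw|\les|Dw|+r^{-1}(|\nabla_\omega w|+|w|)+\de r^{-\rho}|\pt w| .$$
Finally, \eqref{LE} for $\tilde\gm$ gives $\|w\|_{LE}\les\|G\|_*+\|r^{-1}Dw\|_*$, and $\|r^{-1-\rho}\pa w\|_*\les\|w\|_{LE}$. We combine these inequalities and absorb $\de^{1/2}\|w\|_{LE}$.
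\end{prf}

\subsection{Higher order estimates}
Let $\Gamma$ range over $\{1,\Omega_{ij},\Lambda\}$. The identity
\begin{equation}\label{XG}
X_j=r^{-2}\big(x_j(\Lambda-1)+x^i\Omega_{ij}\big)
\end{equation}
shows that $\sum_\Gamma|\Gamma f|$ is comparable to $|f|+|Zf|$ for $r\ge2R$.

\begin{lem}\label{lem-comm}
For admissible $v$, we have $\sum_\Gamma\|\Gamma v\|_W\les\sum_\Gamma\|\Gamma Pv\|_*$.
\end{lem}
\begin{prf}
Call the two sides $\Sigma$ and $\Theta$. The operators $\Omega$ and $\Lambda$ commute with $\pa_U$ and preserve each $\cS^k$. Their commutators with $X$ are constant combinations of the $X_j$. So $[E,\Omega]$ and $[E,\Lambda]$ again have the form \eqref{E}. By \eqref{XG}, every operator $E'$ of this form satisfies
$$|E'v|\les\sum_\Gamma\cR(\Gamma v),\qquad\text{and hence}\qquad\|E'v\|_*\les\Sigma .$$
Since $[P_0,\Omega]=0$, \eqref{P0} gives $JP\Omega v=\Omega(JPv)+\de E'v$. By Lemma \ref{lem-rp} with $c=0$,
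\begin{equation}\label{rot}
\|v\|_W+\|\Omega v\|_W\les\Theta+\de\Sigma .
\end{equation}

By homogeneity in $x$ we have $[P_0,\Lambda]=P_0-\Delta_X$. Also $\Delta_X=r^{-1}X_r\Lambda+r^{-2}\sum_{i<j}\Omega_{ij}^2$. Therefore
$$
(JP+r^{-1}X_r)\Lambda v=(\Lambda+1)(JPv)-r^{-2}\sum_{i<j}\Omega_{ij}^2v+\de E'v .
$$
By \eqref{nu}, $J^{-1}r^{-1}(X_r+r^{-1})w=r^{-1}Dw+O(\de)\cR(w)$. Moreover $r^{-2}|\Lambda v|\les\cR(v)$ and $r^{-2}|\Omega^2v|\les\cR(\Omega v)$. It follows that
$$
\|(P+r^{-1}D)\Lambda v\|_*\les\Theta+\|v\|_W+\|\Omega v\|_W+\de\Sigma .
$$
Lemma \ref{lem-rp} with $c=1$, together with \eqref{rot}, gives $\Sigma\les\Theta+\de\Sigma$. The last term is absorbed.
\end{prf}

The norms for the nonlinear problem are defined by
\begin{gather*}
|u|_2=\sum_{|a|\le2}|\pa\pa^au|+\sum_{|a|\le1}|Z\pa\pa^au|,\qquad
\|G\|_\cN=\sum_{|a|\le2}\|\pa^aG\|_*+\sum_{|a|\le1}\|Z\pa^aG\|_*,\\
\|u\|_\cX=\big\||u|_2\big\|_{L^\infty L^2}+\big\|\<x\>^{-1/2-\eta}|u|_2\big\|_{L^2L^2}.
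\end{gather*}
Let $c_\gm$ be a bound for the speed of propagation. The next lemma reduces $\|u\|_\cX$ to estimates on a fixed ball. It uses only \eqref{H}.

\begin{lem}\label{lem-ext}
Fix $R\ge R_0$ large. If $u$ is smooth and supported in $\{r\le R_0+c_\gm t\}$, then
\begin{equation}\label{ext}
\|u\|_\cX\les\|\Box_\gm u\|_\cN+\sum_{|a|\le3}\big(\|\pa^au\|_{L^2L^2(B_{4R})}+\|\pa^au\|_{L^\infty L^2(B_{4R})}\big).
\end{equation}
\end{lem}
\begin{prf}
The function $v=\chi_{2R}u$ is admissible, and
$$Pv=\chi_{2R}|\gm|^{1/2}\Box_\gm u+[P,\chi_{2R}]u .$$
So $\|Pv\|_\cN$ is bounded by the right side of \eqref{ext}. By \eqref{small},
$$P\pa^av=\pa^aPv+\de\sum_{|b|\le|a|}c_{ab}\,\pa\pa^bv,\qquad c_{ab}\in\cS^{1+\rho}.$$
We apply Lemma \ref{lem-rp} to $\pa^av$ for $|a|\le2$, and Lemma \ref{lem-comm} to $\pa^av$ for $|a|\le1$. Since $[\pa,\Gamma]=O(1)\pa$, the error terms are $O(\de)$ times the sum of the left sides, and they are absorbed. This gives
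$$\sum_{|a|\le2}\|\pa^av\|_W+\sum_{|a|\le1}\sum_\Gamma\|\Gamma\pa^av\|_W\les\|Pv\|_\cN .$$
The left side dominates $\|v\|_\cX$. Finally $u=v$ outside $B_{4R}$, and $Z$ has bounded coefficients inside it.
\end{prf}

\section{Glassey conjecture: global existence}\label{sec-global}

We prove Theorem \ref{thm-global}. Choose $\eta\le\rho/4$ and $\sigma>0$ so small that
\begin{equation}\label{exp}
(p-1)(1-\sigma)\ge1+2\eta ,
\end{equation}
which is possible because $p>2$. Then fix $R$ as in Lemma \ref{lem-ext}.

{\em The linear estimate.} Let $\Box_\gm u=G$, with data $(u_0,u_1)$ and with $G$ supported in $\{r\le R_0+c_\gm t\}$. The last terms in \eqref{ext} are bounded by \eqref{LE} with $k=2$ and Hardy's inequality. The time derivatives of $u$ at $t=0$ are computed from the equation and estimated by \eqref{trace}. Hence
\begin{equation}\label{lin}
\|u\|_\cX\le C_1\ep+C_1\|G\|_\cN .
\end{equation}
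By approximation, this holds for data in $H^3\times H^2$ and $G\in H^2([0,T]\times\R^3)$.

{\em The nonlinear estimate.} By \eqref{sob1},
\begin{equation}\label{point}
\|\pa u(t)\|_{L^\infty(\mathcal A_\la)}\les\la^{-1+\sigma}\big\||u|_2(t)\big\|_{L^2(\mathcal A_\la^*)}\les\la^{-1+\sigma}\|u\|_\cX .
\end{equation}
Suppose that $\|u\|_\cX$ is small. The derivatives of $F(\pa u)$ which occur in $\cN$ are bounded by a multiple of
$$
|\pa u|^{p-1}|u|_2+|\pa u|^{p-2}|\pa^2u|\big(|\pa^2u|+|Z\pa u|\big).
$$
In the second term we use \eqref{sob2} with $h=\pa^2u$, and with $f=\pa^2u$ or $f=Z\pa u$. Together with \eqref{point}, this bounds the $L^2(\mathcal A_\la)$ norm of the whole expression by
$$C\la^{-(p-1)(1-\sigma)}\|u\|_\cX^{p-1}\big\||u|_2(t)\big\|_{L^2(\mathcal A_\la^*)}.$$
We multiply by $\la^{1/2+\eta}$, take $L^2$ norms in $t$ and $\la$, and use \eqref{exp}. This gives
\begin{equation}\label{nonlin}
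\|F(\pa u)\|_\cN\les\|u\|_\cX^p .
\end{equation}
In the same way, \eqref{point} and \eqref{exp} give
\begin{equation}\label{diff}
\|F(\pa u)-F(\pa v)\|_*\les(\|u\|_\cX+\|v\|_\cX)^{p-1}\|u-v\|_{LE}.
\end{equation}

{\em Iteration.} Let $u^{(0)}=0$, and let $u^{(k+1)}$ solve $\Box_\gm u^{(k+1)}=F(\pa u^{(k)})$ with data $(u_0,u_1)$. All the iterates are supported in $\{r\le R_0+c_\gm t\}$. For small $\ep$, \eqref{lin} and \eqref{nonlin} give $\|u^{(k)}\|_\cX\le2C_1\ep$ for all $k$ and $T$. By \eqref{diff} and \eqref{LE} with $k=0$, the sequence converges in $LE$.

The limit $u$ solves \eqref{pde} and satisfies $\|u\|_\cX\le2C_1\ep$. By \eqref{nonlin} we have $F(\pa u)\in L^2H^2$, so linear theory gives $u\in CH^3\cap C^1H^2$. Uniqueness follows from the energy inequality, because $\pa u$ is bounded on finite time intervals for solutions in this class. The pointwise bound is \eqref{point}, which holds for every $\sigma>0$. \hfill$\square$

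\section{Glassey conjecture: blow up}\label{sec-blow}

We prove Theorem \ref{thm-blow} by the test function method; compare \cite{Zh,LW}. The new point is the test function, which is an exact solution with a jump across one light cone.

Fix $R$ large, and let constants depend on it. Put $s=-4R-U$. In the region $\{t\ge0,\ s\ge0\}$ we have $r+\phi=t+4R+s$. Hence $r\ge3R$ and $r\gtrsim t+R$ there, and in particular $\gm=\tilde\gm$. The function $s$ is nonincreasing along future directed causal curves of $\tilde\gm$. For small $\kappa>0$ let
$$\Sigma_\kappa=\{t\ge0,\ 0\le s\le\kappa\}.$$
On this slab $r$ is comparable to $t+R$.

\begin{lem}\label{lem-test}
If $\kappa$ is small, there is $\psi\in C^1(\Sigma_\kappa)$ such that $P\psi=0$ in the interior, $\cT\psi=0$ on $\{s=0\}$, and
$$c\,r^{-1}\le\psi\le Cr^{-1},\qquad|\pa\psi|\le Cr^{-1}.$$
\end{lem}
\begin{prf}
Consider the transport equation $\cT a=f$ with $f\in\cS^3$. In terms of $ra$ it reads
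$$(X_r+b\cdot\Omega)(ra)=b_0\,ra+\tilde f,\qquad b,b_0\in\cS^{1+\rho},\quad\tilde f\in\cS^2 .$$
Commute with $\pa_U$ and $\Omega$, apply Gronwall's inequality, and recover radial derivatives from the equation. This shows that the solution with constant data at $r=R$ belongs to $\cS^1$.

If $a\in\cS^1$ and $\cT a\in\cS^3$, then $JPa\in\cS^3$. Indeed, $\cT\pa_Ua=\pa_U\cT a-[\pa_U,\cT]a$. Since $\pa_U\ell\in\cS^1$, the commutator $[\pa_U,\cT]$ and the last two terms of \eqref{JP} map $\cS^1$ into $\cS^3$. So we can find $a_0,a_1,a_2\in\cS^1$ with
$$\cT a_0=0,\qquad\cT a_1=JPa_0,\qquad\cT a_2=JPa_1 .$$
We take $ra_0=1$ at $r=R$, so that $ra_0$ is bounded above and below. By \eqref{JP},
\begin{equation}\label{prog}
JP(f(s)a)=-f'(s)\cT a+f(s)JPa .
\end{equation}
Thus $\psi_0=a_0+sa_1+\frac12s^2a_2$ satisfies $P\psi_0=\frac12s^2Pa_2$.

Put $G=-\frac12s_+^2(1-\chi(s/\kappa))Pa_2$. At time $t$ this function is supported in a shell of thickness $O(\kappa)$, and its derivatives of order at most two are $O(r^{-3})$. Hence
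$$\|G(t)\|_{H^2}\les\kappa^{1/2}(t+R)^{-2}.$$
Solve $P\psi_1=G$ backward from $t=\infty$, as the limit of the solutions with zero data at large times. These solutions are supported in $\{s\ge0\}$, where $|\pa^aA|\les(t+R)^{-1-\rho}$ for $|a|\ge1$. The energy inequality and the Sobolev embedding therefore give
$$\|\psi_1(t)\|_{L^\infty}+\|\pa\psi_1(t)\|_{L^\infty}\les\|\pa\psi_1(t)\|_{H^2}\les\kappa^{1/2}(t+R)^{-1}.$$
For small $\kappa$, the function $\psi=\psi_0+\psi_1$ has the stated bounds. It equals $a_0$ on $\{s=0\}$, and $\cT$ is tangent to this cone, so $\cT\psi=0$ there.
\end{prf}

Let $u_1\ge0$ be a nonzero smooth function supported in $\{x:0<s(0,x)<\kappa\}$. Suppose that $u$ is a global weak solution with data $(0,\ep u_1)$. Then $u=0$ for $s\ge\kappa$, and so for each $x$,
\begin{equation}\label{poin}
\sup_{\{t:(t,x)\in\Sigma_\kappa\}}|u(t,x)|\le\int_{\{t:(t,x)\in\Sigma_\kappa\}}|\pt u(t,x)|\,dt .
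\end{equation}
Let $\theta=1-\chi(r/T)$ with $T$ large, and let $k=2p/(p-1)$. We test the equation against $\theta^k\psi_\mu$, where $\psi_\mu=\chi(s/\mu)\psi$, and let $\mu\to0$.

By \eqref{prog}, $JP\psi_\mu=-\mu^{-1}\chi'(s/\mu)\cT\psi$. The contribution of this term tends to zero, by \eqref{poin} and because $\cT\psi$ is continuous and vanishes at $s=0$. What remains is
$$
\ep\int_{t=0}A^{00}u_1\psi\,dx+\iint_{\Sigma_\kappa}|\gm|^{1/2}|\pt u|^p\,\theta^k\psi=\lim_{\mu\to0}\iint_{\Sigma_\kappa}u\,[P,\theta^k]\psi_\mu .
$$
The function $[P,\theta^k]\psi_\mu$ is supported in $T\le r\le2T$. For fixed $x$, its $L^1$ norm in $t$ is $O(T^{-2}\theta^{k-2})$, uniformly in $\mu$. Put
$$
I_T=\iint_{\Sigma_\kappa}|\pt u|^p\,\frac{\theta^k}r,\qquad Y_T=\iint_{\Sigma_\kappa\cap\{r\ge T\}}|\pt u|^p\,\frac{\theta^k}r .
$$
The region $\Sigma_\kappa\cap\{T\le r\le2T\}$ has volume $O(T^3)$. By \eqref{poin} and H\"older's inequality,
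$$
\ep+I_T\les T^{-2}\iint_{\Sigma_\kappa\cap\{T\le r\le2T\}}\theta^{k-2}|\pt u|\les T^{1-2/p}\,Y_T^{1/p}\le Y_T^{1/p},
$$
where the last step uses $p\le2$. Since $Y_T\le I_T$ and $p>1$, the integrals $I_T$ are bounded. So $|\pt u|^p/r$ is integrable on $\Sigma_\kappa$, and $Y_T\to0$. This contradicts $\ep>0$. \hfill$\square$

\section{Manifolds with trapping}\label{sec-trap}

We prove Theorem \ref{thm-trap}. Integrals are now taken with respect to the Riemannian volume. Let $Q=\sqrt{-\Delta_\gm}$. By elliptic regularity, $\|\pa u\|_{H^K}$ is comparable to $\|\<Q\>^K(Qu,\pt u)\|_{L^2}$, which is conserved for free waves. Hence
\begin{equation}\label{energy}
\|\pa u\|_{L^\infty H^K}\les\|\pa u(0)\|_{H^K}+\|\Box_\gm u\|_{L^1H^K}.
\end{equation}

\subsection{Absence of quasimodes implies local energy decay}
The spectrum of $Q$ is absolutely continuous. Its density is the nonnegative operator
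$$e(\mu)=\frac{2\mu}\pi\operatorname{Im}(-\Delta_\gm-\mu^2-i0)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc},\qquad\mu>0,$$
and $(\Delta_\gm+\mu^2)e(\mu)=0$. We use two known estimates for long range metrics on $\R^3$. Neither makes any assumption on trapping.
\begin{itemize}
\item (Bouclet and Burq \cite{BB}.) For every ball $B$ and every $\mu_0>0$, we have $\|1_Be(\mu)1_B\|\le C\mu^2$ for $0<\mu\le\mu_0$.
\item (Cardoso and Vodev \cite{CV}.) There are $R_1$ and $\mu_1$ such that, for every bounded $\mathcal A\subset\{r\ge R_1\}$ and $\mu\ge\mu_1$, we have $\|1_{\mathcal A}(-\Delta_\gm-\mu^2\mp i0)^{-1}1_{\mathcal A}\|\le C\mu^{-1}$.
\end{itemize}

Assume (ii). Let $B=B_{R_2}$ with $R_2\ge R_1$, let $\mathcal A=\{R_2\le r\le R_2+3\}$, and put $M(\mu)=\|1_Be(\mu)1_B\|$. We claim that $M$ grows at most polynomially.

Let $\mu\ge\mu_1$. Choose a real unit vector $f\in L^2(B)$ such that $h=e(\mu)f$ satisfies $\|h\|_{L^2(B)}\ge M(\mu)/2$. The Cauchy--Schwarz inequality for the form $e(\mu)$ and the second estimate above give $\|h\|_{L^2(\mathcal A)}\les M(\mu)^{1/2}$; compare \cite{DV}. Let $\varphi$ be $(1-\chi(r-R_2))h$, normalized in $L^2$. Interior elliptic estimates on $\mathcal A$ give
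$$\|(\Delta_\gm+\mu^2)\varphi\|_{H^k}\le C_k\,\mu^{k+1}M(\mu)^{-1/2}.$$
If $M$ were not polynomially bounded, we would obtain \eqref{quasi}. This proves the claim.

With the first estimate above, we get $M(\mu)\les\mu^2\<\mu\>^{2N}$ for some $N$. Now use Plancherel's theorem in $t$ and the inequality $\|1_Be(\mu)f\|^2\le M(\mu)\<e(\mu)f,f\>$. For a free wave they give
$$
\|u\|_{L^2(\R\times B)}^2\les\int_0^\infty M(\mu)\big(\<e(\mu)u_0,u_0\>+\mu^{-2}\<e(\mu)u_1,u_1\>\big)d\mu\les\|\pa u(0)\|_{H^N}^2 .
$$
This is (i).

\subsection{Local energy decay implies global existence}
Assume (i). Choose $\eta$, $\sigma$ and $R$ as in Section \ref{sec-global}, with $p=3$. Apply (i) on $B_{5R}$ to the time derivatives of a free wave, and use elliptic regularity and Duhamel's principle. For some $K\ge3$ we obtain
\begin{equation}\label{loss}
\|u\|_{L^2H^3(B_{4R})}+\|\pt u\|_{L^2H^2(B_{4R})}\les\|\pa u(0)\|_{H^K}+\|\Box_\gm u\|_{L^1H^K}.
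\end{equation}

Let $u$ be a smooth solution of \eqref{pde} on $[0,T]$ whose data have size $\ep$ in $H^{K+1}\times H^K$. Suppose that
$$\mathcal M=\|u\|_\cX+\|\pa u\|_{L^\infty H^K}$$
is small. By \eqref{nonlin}, $\|F(\pa u)\|_\cN\les\mathcal M^3$. Since $2(1-\sigma)\ge1+2\eta$, the first inequality in \eqref{point} gives $\|\pa u\|_{L^2L^\infty}\les\|u\|_\cX$. So Moser's inequality yields
$$\|F(\pa u)\|_{L^1H^K}\les\|\pa u\|_{L^2L^\infty}^2\|\pa u\|_{L^\infty H^K}\les\mathcal M^3 .$$
The left sides of \eqref{energy} and \eqref{loss} are therefore $O(\ep+\mathcal M^3)$. The derivatives $\pt^2u$ and $\pt^3u$ are given by the equation, and $\pa^aF(\pa u)$ is $O(\mathcal M^3)$ in $L^2L^2\cap L^\infty L^2$ for $|a|\le1$. Hence the last terms in \eqref{ext} are $O(\ep+\mathcal M^3)$ too.

Lemma \ref{lem-ext} now gives $\mathcal M\les\ep+\mathcal M^3$. Since $\mathcal M\les\ep$ for small $T$, continuity gives $\mathcal M\les\ep$ throughout the interval of existence. The solution is therefore global and smooth. This is (iii).

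\subsection{Quasimodes imply generic blow up}
Assume \eqref{quasi}. Let $\mathcal D$ be the Fr\'echet space of smooth data for \eqref{sys} supported in $\overline B$. Put $q=p+1>2$ and $\Phi(\xi)=|\xi|^{p-1}\xi$. For $f\in\mathcal D$, let $w[f]$ be the free wave with the $w$-data of $f$. Let $V[f]$ solve $\Box_\gm V=\Phi(\pt w[f])$ with zero data. Define
$$
\mathcal E_n=\Big\{f\in\mathcal D:\int_0^T\!\!\int|\pt V[f]|^q\le n(1+T)^3\ \text{ for all }T>0\Big\}.
$$
These sets are closed, by \eqref{energy} and Fatou's lemma.

{\em Step 1. If \eqref{sys} has a global weak solution with data $\ep f$ for some $\ep>0$, then $f\in\bigcup_n\mathcal E_n$.}
Let $I(t)=\int\pt z$. The support of $z(t)$ has volume $O((1+t)^3)$, so
$$I'=\int|\pt v|^q+\int|\pt z|^q\ge c(1+t)^{-3(q-1)}|I|^q .$$
If $I(T)>0$, we integrate this inequality from $T$ to $\infty$ and get $I(T)\les(1+T)^3$. In all cases, therefore,
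$$\int_0^T\!\!\int|\pt v|^q\le I(T)-I(0)\les(1+T)^3 .$$
Now $v-\ep^pV[f]$ is a free wave. Its time derivative is bounded in $L^\infty L^q$, by \eqref{energy}. So $f$ lies in some $\mathcal E_n$.

{\em Step 2. Each $\mathcal E_n$ has empty interior.}
Suppose that $\mathcal E_n$ contains a ball of $\mathcal D$ in the $H^K$ norm, with center $f$ and $K\ge3$. Write $\la=\la_k$, $\varphi=\varphi_k$ and $a=\la^{-K-1}$, with $k$ large. By \eqref{quasi} and elliptic regularity, $\|\varphi\|_{H^K}\les\la^K$. So the data $f^\pm$, obtained by adding $\pm a\varphi$ to $\pt w(0)$, belong to $\mathcal E_n$.

Let $y$ be the free wave with data $(0,a\varphi)$, and let $Y=a\cos(\la t)\varphi$. Comparing $y$ with $a\la^{-1}\sin(\la t)\varphi$, we find
\begin{equation}\label{approx}
\|\pt y(t)-Y(t)\|_{L^2}\le t\la^{-k},\qquad\|\Box_\gm Y\|_{L^2}\le\la^{-k}.
\end{equation}
The difference $V=V[f^+]-V[f^-]$ solves
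$$\Box_\gm V=S:=\Phi(\pt w[f]+\pt y)-\Phi(\pt w[f]-\pt y).$$
By \eqref{energy}, $\|S(t)\|_{L^2}\les1$, and so $\|V(t)\|_{L^2}\les t^2$. The monotonicity of $\Phi$ gives
$$S\,\pt y\ge c|\pt y|^q .$$

Fix a nonzero $\be\in C_0^\infty((1,2))$ with $\be\ge0$. Let $T=\la^M$, with $M$ independent of $k$, and put $\be_T=\be(t/T)$. Since $\|Y(t)\|_{L^2(B)}=a|\cos\la t|$, \eqref{approx} gives, for large $k$,
$$\iint\be_TSY\ge cTa^q-CT^2\la^{-k}.$$
On the other hand, integration by parts gives
$$
\iint\be_TSY=\iint V\,\Box_\gm(\be_TY)=-\iint(2\be_T'\pt V+\be_T''V)Y+\iint\be_TV\,\Box_\gm Y .
$$
The last integral is $O(T^3\la^{-k})$. Since $f^\pm\in\mathcal E_n$ and $V(0)=0$, on $[0,2T]\times B$ we have
$$T^{-1}\|V\|_{L^q}\les\|\pt V\|_{L^q}\les T^{3/q},\qquad\|Y\|_{L^{q'}}\les aT^{1/q'}.$$
Altogether,
$$Ta^q\les aT^{2/q}+T^3\la^{-k}.$$
Since $q>2$, we can choose $M$ with $M(1-2/q)>(K+1)q$. The inequality is then false for large $k$, which proves Step 2.

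By Steps 1 and 2, the data $f$ for which some $\ep f$ has a global weak solution form a meager set. This is the last assertion of Theorem \ref{thm-trap}. For $p=3$ the system \eqref{sys} is smooth and at least cubic. Condition (iii) would then put all of $\mathcal D$ in a meager set, contrary to Baire's theorem. So (iii) implies (ii), and the proof is complete. \hfill$\square$

\end{document}
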